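\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsfonts}

\newtheorem{theorem}{Theorem}
\numberwithin{equation}{section}
\newtheorem{cor}{Corollary}[section]
\newtheorem{lem}[cor]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[cor]{Definition}

\newcommand{\tr}{\operatorname{tr}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\wt}{\mathsf w}

\begin{document}

\title[Beraha numbers and the triangular lattice]
{Beraha numbers and the chromatic zeros\\ of the triangular lattice}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In 1987 Baxter conjectured that the chromatic zeros of large triangular
lattices accumulate at the Beraha numbers $B_n=4\cos^2(\pi/n)$ with $n\le 14$.
This paper proves that they do, for the planar triangulations obtained by coning
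off the two boundary circles of a lattice annulus. For every sufficiently large
width, each of $B_5,\dots,B_{14}$ is approached by zeros at a rate exponential
in the length. The reason is that the growth rate of the chromatic polynomial
drops at these values. At a Beraha number we bound it from above, using the
positivity of the Markov trace on the Temperley-Lieb algebra and complex
interpolation. At a generic value between $2$ and $4$ we bound it from below, by
constructing an exact eigenvector of the transfer matrix. The two bounds are two
of the functions found by Baxter, and an explicit evaluation shows that the
second exceeds the first up to and including $B_{14}$.
\end{abstract}

\maketitle

\section{Introduction}

Around 1970 it was noticed that the chromatic polynomial $\chi_T(Q)$ of a planar
triangulation $T$ tends to have a zero very close to $\phi+1$, where $\phi$ is
the golden ratio. Tutte \cite{T} accounted for this by the estimate
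\begin{equation}\label{Tutte}
|\chi_T(\phi+1)|\le\phi^{5-V(T)},
\end{equation}
where $V(T)$ counts the vertices. Beraha observed that $\phi+1=B_5$ belongs to a
sequence
$$B_n=4\cos^2(\pi/n)$$
whose next members also seem to attract the zeros of large triangulations.
Fendley and Krushkal \cite{FK} derived Tutte's identities at these values from
the Temperley-Lieb algebra, and raised the hope that this framework would help
to explain Beraha's observation.

The basic test case is the triangular lattice. Here Baxter \cite{B1,B2}, relying
on a non-rigorous Bethe ansatz solution, conjectured that zeros accumulate at
$B_2,\dots,B_{14}$. The first three of these, $0,1,2$, are zeros for every
triangulation. The aim of this paper is to prove the accumulation at the other
ten, in the annular geometry. Let $T_{K,N}$ be the triangulation of the sphere
made from an annulus of the triangular lattice, with $2K-1$ concentric rows of
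$N$ vertices each, by coning off both boundary circles (definition
\ref{def:T}). Our main result, theorem \ref{main}, says that {\em for every
sufficiently large $K$ there is $c>0$ such that, for all large $N$,}
\begin{equation}\label{result}
\chi_{T_{K,N}}\ \text{\em has a zero within } e^{-cN}
\text{\em\ of each of } B_5,B_6,\dots,B_{14}.
\end{equation}

The proof compares two growth rates. Write $Q=4\cos^2\theta$ and
$\psi=\pi/2-\theta$, and set
\begin{align}
\log g_2(Q)&=\int_0^\infty\frac{2\sinh\theta\omega}{\omega\sinh(\pi\omega/2)}\cdot
\frac{\sinh\psi\omega-\sinh2\theta\omega}{2\cosh2\theta\omega+1}\,d\omega,\label{g2}\\
\log g_3(Q)&=\int_0^\infty\frac{2\sinh\theta\omega}{\omega\sinh(\pi\omega/2)}\cdot
\frac{\sinh\psi\omega}{2\cosh\psi\omega-1}\,d\omega.\label{g3}
\end{align}
Up to sign these are two of Baxter's three functions, and we keep his numbering.
Theorem \ref{upper} is an analogue of (\ref{Tutte}): at $Q=B_n$, $n\ge6$, the
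growth rate of $|\chi_{T_{K,N}}|$ per vertex is at most $g_2$. Theorem
\ref{lower} and its corollary show that at every transcendental $Q\in(2,4)$ the
growth rate is at least $g_3$. For $6\le n\le14$ the ratio $g_3/g_2$ is
smallest at $n=14$, where
\begin{equation}\label{ratio}
\frac{g_3(B_{14})}{g_2(B_{14})}=\frac1{12}\Big(1+\sec\frac{2\pi}9\Big)^3=1.021\ldots
\end{equation}
Thus the chromatic polynomial is exponentially smaller at $B_n$ than at nearby
points, and this forces a zero.

This mechanism has long been expected. Saleur \cite{Sa} explained the
cancellations at Beraha numbers in terms of quantum groups, and Vernier,
Jacobsen and Salas \cite{VJS} identified $g_2$ as the part of the spectrum that
survives them. What has been missing is a proof that the cancelled part is the
larger one. As far as we know, for the triangular lattice this had been checked
only for individual narrow strips, by computing the transfer matrix
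\cite{BKW,JSS,JS}. Even the length of the list has been in doubt. Jacobsen,
Salas and Sokal \cite{JSS}, re-examining Baxter's formulas, proposed that it
ends at $B_{11}$ or $B_{12}$. For the family $T_{K,N}$, both $B_{13}$ and
$B_{14}$ do occur.

Two other lines of work should be mentioned. Agol and Krushkal \cite{AK} used
Temperley-Lieb positivity to extend (\ref{Tutte}) to all Beraha numbers and
arbitrary triangulations. Theorem \ref{upper} starts from the same positivity.
However, the rate $B_n-2$ which it gives directly is too large for our purpose:
at $B_{14}$ it is $1.80$, while $g_3\approx1.383$ and $g_2\approx1.355$. Secondly,
zeros near a prescribed point can be produced by designing graphs for that
point. Perrett and Thomassen \cite{PT} obtained in this way real zeros of planar
graphs dense in most of $(3,4)$. Mactabi \cite{M} has recently constructed
triangulations with real zeros tending to any given non-integer $B_n$, by
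inserting disks chosen for that $n$ into an annular grid. These constructions do
not decide what happens for a fixed lattice of growing width.

We do not obtain everything that Baxter's picture predicts. The length tends to
infinity before the width, and other boundary conditions, such as the
cylindrical ones of \cite{JSS}, are not treated. We do not show that the zeros in
(\ref{result}) are real, that the limit points are isolated, or that zeros stay
away from $B_n$ for $n\ge15$.

Section \ref{sec:algebra} recalls the chromatic algebra and the Izergin-Korepin
solution of the Yang-Baxter equation in it. The upper bound is proved in section
\ref{sec:upper} and the lower bound in section \ref{sec:lower}. Section
\ref{sec:zeros} compares them and locates the zeros. No completeness or
dominance of Bethe states is assumed, and no computer calculation is used.

\section{The chromatic algebra and the triangular lattice}\label{sec:algebra}

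Throughout the paper
$$t=e^{i\theta},\qquad\tau=t^2,\qquad d=t+t^{-1},\qquad Q=d^2,$$
so that $Q-1=\sin3\theta/\sin\theta$ and $Q-2=2\cos2\theta$. Unless stated
otherwise $0<\theta<\pi/4$, that is, $2<Q<4$. A sum or product over $\pm$
contains one term for each sign.

\subsection{The chromatic algebra}
For a planar trivalent graph $G$ with dual $\widehat G$, put
$\langle G\rangle=Q^{-1}\chi_{\widehat G}(Q)$. As in \cite{FK}, we consider linear
combinations of trivalent graphs in a rectangle or a disk, modulo three local
relations which preserve $\langle\,\cdot\,\rangle$. A circle equals $Q-1$, a
tadpole vanishes, and
$$I+E=H+1.$$
Here $1$ is a pair of vertical strands and $E$ is a cap followed by a cup. In $I$
two strands merge and split again, and $H$ is $I$ rotated by a quarter turn. It
follows that removing a digon gives a factor $Q-2$, and that
$$P_0=E/(Q-1),\qquad P_1=I/(Q-2),\qquad P_2=1-P_0-P_1$$
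are mutually orthogonal idempotents. We write $X^*$ for the mirror image of a
graph $X$, and $\overline X$ for its closure.

The homomorphism $\Phi$ of \cite{FK} replaces each edge by the two-strand
Jones-Wenzl projector, and carries $\langle\,\cdot\,\rangle$ to the Temperley-Lieb
evaluation with loop value $d$. By Jones' positivity theorem \cite{Jo}, it has
the following consequence.

\begin{lem}\label{positive}\sl
Let $Q=B_n$. On linear combinations of graphs in a disk with given boundary
points, consider the Hermitian form obtained by gluing one graph to the mirror
image of the other and evaluating. This form is positive semidefinite.
\end{lem}

\subsection{A representation}\label{sec:rep}
Temperley-Lieb diagrams act on tensor powers of $\mathbb C^2$, with the cup and
the cap both given by the tensor
$t^{-1/2}\,|{+-}\rangle+t^{1/2}\,|{-+}\rangle$. Through $\Phi$, graphs act on tensor
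powers of the spin one representation $W\subset\mathbb C^2\otimes\mathbb C^2$ of
quantum $sl(2)$. It has a basis $e_0,e_1,e_2$ of weights $1,0,-1$. Denote the
total weight operator by $\wt$. All graphs commute with $\wt$ and with the
lowering operator $F$, given by
\begin{equation}\label{F}
Fe_0=e_1,\quad Fe_1=e_2,\quad Fe_2=0,\qquad
F(x\otimes y)=Fx\otimes y+\tau^{\wt}x\otimes Fy.
\end{equation}
A graph $X$ with $K$ inputs and $K$ outputs acts on $(\mathbb C^2)^{\otimes2K}$ by a
matrix whose entries are rational functions of $t$, regular for $d\ne0$. The
graph $X^*$ acts by the transpose, and
\begin{equation}\label{trace}
\langle\overline X\rangle=\tr(\tau^{-\wt}X).
\end{equation}
In $W\otimes W$ consider the vectors
\begin{gather*}
h_2=e_0\otimes e_0,\qquad h_1=\tau\,e_1\otimes e_0-e_0\otimes e_1,\\
h_0=\tau\,e_2\otimes e_0-e_1\otimes e_1+e_0\otimes e_2.
\end{gather*}
The vector $h_j$ spans the kernel of $F^{2j+1}$ in weight $j$, and therefore
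$P_jh_j=h_j$. For generic $\theta$ the vectors $F^kh_j$, $0\le k\le2j$, form a
basis.

\subsection{The $R$-matrix}
Put $\lambda=3\theta+\pi/2$ and
\begin{gather*}
a(u)=\sin(2\theta-u)\cos(3\theta-u),\qquad b(u)=\sin u\,\cos(3\theta-u),\\
c(u)=a(\lambda-u)=-\sin u\,\cos(\theta-u).
\end{gather*}
The Izergin-Korepin $R$-matrix is
\begin{align}
R(u)&=a(u)\,1+b(u)\,(I+E)+c(u)\,E\label{R}\\
&=a(u)P_2+\sin(2\theta+u)\cos(3\theta-u)P_1+\sin(2\theta-u)\cos(3\theta+u)P_0.\notag
\end{align}
A subscript $j$ on $R$ or $I$ means that it acts on the strands $j,j+1$. The
Yang-Baxter equation
\begin{equation}\label{YB}
R_1(u)R_2(u+v)R_1(v)=R_2(v)R_1(u+v)R_2(u)
\end{equation}
holds by \cite{IK,Ji}; see \cite{FR,VJS} for the connection with the Potts model.
The following properties are read off from (\ref{R}). A quarter turn takes $R(u)$
to $R(\lambda-u)$, and
\begin{equation}\label{special}
R(0)=a(0),\qquad R(u)R(-u)=a(u)a(-u),\qquad R(2\theta)=b(2\theta)\,I.
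\end{equation}
Closing up the left strand of $R(u)$ gives a single strand multiplied by
\begin{equation}\label{curl}
(Q-1)\big(a(u)+b(u)\big)+c(u)=\sin(6\theta-u)\cos(\theta-u).
\end{equation}

\subsection{The triangulations}

\begin{defi}\label{def:T}
Let $K,N\ge3$. Take vertices $(j,y)$ with $1\le j\le2K-1$, $y\in\mathbb Z/2N$ and
$y\equiv j\pmod 2$. Join $(j,y)$ to $(j+1,y\pm1)$ and to $(j+2,y)$ whenever these
are present. This is an annulus in the triangular lattice, with $V=(2K-1)N$
vertices. The triangulation $T_{K,N}$ has two further vertices. One is joined to
all $(j,y)$ with $j\le2$, and the other to all $(j,y)$ with $j\ge2K-2$.
\end{defi}

The dual of $T_{K,N}$ is the closure of $J^N$, where
$$J=(I_1I_3\cdots I_{2K-1})(I_2I_4\cdots I_{2K-2}).$$
The vertices $(j,y)$ correspond to the regions between consecutive copies of
$I_j$. Write the two factors of $J$ as $U^*U$ and $U'^*U'$, where $U$ merges the
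$2K$ strands into $K$ strands, and $U'$ merges them into $K+1$. The {\em transfer
matrix} is the following graph on $K$ strands:
\begin{equation}\label{M}
M=(U'U^*)^*(U'U^*).
\end{equation}
Here $U'U^*$ is one row of the honeycomb lattice: a horizontal arc with both ends
turned up, carrying $2K-1$ legs which point down, up, $\dots$, down. The
closures of $J^N$ and $M^N$ coincide, so by (\ref{trace})
\begin{equation}\label{chitrace}
Q^{-1}\chi_{T_{K,N}}(Q)=\tr(\tau^{-\wt}M^N).
\end{equation}

\section{Tutte's estimate for the triangular lattice}\label{sec:upper}

At a Beraha number, $R(u)$ is a multiple of a unitary operator on one vertical
line in the $u$-plane, and its quarter turn is a multiple of a unitary on
another. The chromatic polynomial corresponds to a point between these lines.
The argument below may be viewed as a one-sided form of the inversion relation
method of Stroganov \cite{St}.

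\begin{theorem}\label{upper}\sl
For $Q=B_n$ with $n\ge6$, and all $K,N\ge3$,
$$|\chi_{T_{K,N}}(Q)|\le Q\,(Q-1)^{2(K+N)/3}\,g_2(Q)^V.$$
\end{theorem}

We will use the standard Fourier integral, valid for $0\le\alpha,\beta\le\pi/2$,
\begin{equation}\label{Fourier}
\log\left|\frac{\sin(\alpha+iy)}{\sin(\beta+iy)}\right|=\int_0^\infty
\frac{\cosh(\frac\pi2-\beta)\omega-\cosh(\frac\pi2-\alpha)\omega}
{\omega\sinh(\pi\omega/2)}\,\cos\omega y\,d\omega.
\end{equation}

\begin{proof}[Proof of theorem \ref{upper}]
Let $Z(u)$ be the evaluation of $\overline{J^N}$ with each of the $V$ copies of $I$
replaced by $R(u)$. It is a trigonometric polynomial in $u$. Since
$b(2\theta)=-c(2\theta)$,
\begin{equation}\label{Zchi}
|Z(2\theta)|=|c(2\theta)|^V\,Q^{-1}\,|\chi_{T_{K,N}}(Q)|.
\end{equation}

Attaching $P_0$, $P_1$ or $P_2$ at two adjacent boundary points of a disk is a
self-adjoint idempotent for the form in lemma \ref{positive}. If $\re u$ equals
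$0$ or $\pi/2$, the three eigenvalues in (\ref{R}) have the same modulus. For
such $u$, attaching $R(u)$ multiplies the seminorm by $|a(u)|$.

Suppose $\re u=0$. Then $Z(u)$ is obtained from the identity on $2K$ strands by
attaching $V$ copies of $R(u)$ and pairing the result with the identity. The
Cauchy-Schwarz inequality gives
$$|Z(u)|\le(Q-1)^{2K}|a(u)|^V.$$

Suppose $\re u=3\theta$. Now read the annular picture from one boundary circle to
the other. It starts with $N$ disjoint arcs in a disk, the segments of the first
strand. Next, $V$ copies of the rotated element $R(\lambda-u)$ are attached at
adjacent boundary points. The result is paired with the $N$ segments of the last
strand. Since $\re(\lambda-u)=\pi/2$,
$$|Z(u)|\le(Q-1)^N|c(u)|^V.$$

In the strip $0<\re u<3\theta$ the function $\log|Z|$ is subharmonic and grows at
most linearly, so it is bounded by the Poisson integral of its boundary values.
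The function $c$ has no zeros in the open strip, and $\log|c|$ equals its Poisson
integral. Seen from $2\theta$, the left and right lines have harmonic measure
$1/3$ and $2/3$. The density $\varpi(y)$ on the left line has Fourier transform
$$\frac{\sinh\theta\omega}{\sinh3\theta\omega}=\frac1{2\cosh2\theta\omega+1}.$$
Hence by (\ref{Zchi}),
$$\log\big|Q^{-1}\chi_{T_{K,N}}(Q)\big|\le\tfrac23(K+N)\log(Q-1)
+V\int_{\mathbb R}\varpi(y)\log\left|\frac{a(iy)}{c(iy)}\right|dy.$$
As $3\theta\le\pi/2$, we may apply (\ref{Fourier}) with
$(\alpha,\beta)=(2\theta,0)$ and $(\frac\pi2-3\theta,\frac\pi2-\theta)$. The two
numerators add up to $2\sinh\theta\omega\,(\sinh\psi\omega-\sinh2\theta\omega)$. By
Parseval's identity the last integral is $\log g_2(Q)$.
\end{proof}

\section{An eigenvalue of the transfer matrix}\label{sec:lower}

In this section we exhibit one large eigenvalue of $M$. It exists for all
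$2<Q<4$, including the Beraha numbers.

\begin{theorem}\label{lower}\sl
Let $2<Q<4$. For all large $K$ the matrix $M$ has a real eigenvalue $\mu_K$, such
that
$$\liminf_{K\to\infty}|\mu_K|^{1/2K}\ge g_3(Q).$$
\end{theorem}

By (\ref{chitrace}), $Q^{-1}\chi_{T_{K,N}}(Q)$ is a linear combination of the $N$th
powers of the distinct eigenvalues of $M$. Each coefficient is a non-empty sum of
powers of $\tau$, so it is non-zero if $Q$ is transcendental. Thus the theorem
implies:

\begin{cor}\sl For transcendental $Q\in(2,4)$,
$$\liminf_{K\to\infty}\ \limsup_{N\to\infty}\ |\chi_{T_{K,N}}(Q)|^{1/V}\ge g_3(Q).$$
\end{cor}

The Bethe equations (\ref{Bethe}) and the eigenvalue formula (\ref{Lambda}) below
are due to Mezincescu and Nepomechie \cite{MN}, and an algebraic Bethe ansatz for
them is given in \cite{LSY}. We need to know in addition that a specific solution
exists and that its eigenvector is not zero. We therefore give a complete
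derivation, in a form where this can be seen. It is modeled on the screened
vertex operators of \cite{HJ}.

\subsection{The Bethe equations}
For $0<\alpha<\pi/2$ let $p_\alpha(x)=2\arctan(\tan\alpha\tanh x)$. This function is
odd, has positive derivative, and tends to $2\alpha$ at infinity. Set
$$p=p_\theta,\qquad\kappa=p_\theta+p_{\pi/2-2\theta}.$$
Fix integers $K>s\ge2$ and put $m=K-s$. The parameters
$(\theta,\eta_1,\dots,\eta_K)$ will range over the connected set
$$\mathcal P=\Big(\frac\pi{2s+2},\frac\pi4\Big)\times\mathbb R^K.$$

\begin{lem}\label{roots}\sl
The equations
\begin{equation}\label{logBethe}
\sum_{j,\pm}p(x_k\pm\eta_j)+\sum_{l\ne k,\,\pm}\kappa(x_k\pm x_l)=2\pi k,
\qquad1\le k\le m,
\end{equation}
have a unique real solution. It is real analytic on $\mathcal P$, and
$0<x_1<\dots<x_m$.
\end{lem}

\begin{proof}
We use the convexity argument of Yang and Yang \cite{YY}. Let $\tilde p$ and
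$\tilde\kappa$ be even primitives of $p$ and $\kappa$. The solutions are the
critical points of
$$\sum_{k,j,\pm}\tilde p(x_k\pm\eta_j)+\sum_{k<l,\,\pm}\tilde\kappa(x_k\pm x_l)
-2\pi\sum_kkx_k,$$
whose Hessian is positive definite. Let $x_1^*\le\dots\le x_m^*$ be the numbers
$|x_k|$ in increasing order. Up to an additive constant, the function is at least
$$\sum_k\big(4\theta K+2(\pi-2\theta)(k-1)-2\pi k\big)x_k^*
\ \ge\ \big(4\theta(s+1)-2\pi\big)\sum_kx_k^*,$$
which tends to infinity with $x$. This gives existence and uniqueness, and the
implicit function theorem gives analyticity.

The left side of (\ref{logBethe}) is odd and increasing in $x_k$, so $x_k>0$.
Subtracting the $k$th equation from the next one gives
$$Y(x_{k+1})-Y(x_k)+2\kappa(x_{k+1}-x_k)=2\pi$$
for an increasing function $Y$. Hence $x_{k+1}>x_k$.
\end{proof}

Put $\xi_j=-i\eta_j$ and $v_k=\pi/2-ix_k$, and define
\begin{gather*}
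f(v)=\frac{\sin(v+2\theta)\cos(v-\theta)}{\sin v},\qquad
\sigma(v)=\frac{f(v)}{f(-v)},\\
\cQ(u)=\prod_k\sin(v_k-u)\sin(v_k+u).
\end{gather*}
The functions $\sigma$ and $\cQ$ have period $\pi$, and $\cQ$ is even. We have
$\sigma(iy)=-e^{i\kappa(y)}$, and $\sin(v-\theta)/\sin(v+\theta)=e^{ip(y)}$ at
$v=\pi/2+iy$. Therefore (\ref{logBethe}) implies
\begin{equation}\label{Bethe}
\prod_{j,\pm}\frac{\sin(v_k\pm\xi_j-\theta)}{\sin(v_k\pm\xi_j+\theta)}
\prod_{l\ne k,\,\pm}\sigma(v_k\pm v_l)=1.
\end{equation}
Note that the $v_k$ are unchanged by permutations and sign changes of the
$\xi_j$.

\subsection{Words and the exchange relation}
In this subsection the $v_k$ and $\xi$ are independent variables. Consider words
in a letter $F$ and letters $S_\xi$. To a word $w$ with $r$ letters $F$ associate a
symmetric function $[w](v_1,\dots,v_r)$. It is a sum over the $r!$ ways of placing
the variables on the letters $F$. Each term is the product of the factors
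$$\begin{array}{ll}
f(v-v')&\text{for each $v$ to the left of $v'$,}\\
\sin(v-\xi-\theta)&\text{for each $v$ to the left of $S_\xi$,}\\
\sin(v-\xi+\theta)&\text{for each $v$ to the right of $S_\xi$.}
\end{array}$$
Extend $[\,\cdot\,]$ linearly to combinations of words with the same letters. If
$[w]=0$ then $[w'ww'']=0$, since the factors linking $w$ to $w'$ and $w''$ do not
depend on the order of the letters of $w$.

Let $|w|$ be the number of letters $S$ minus the number of letters $F$, and set
$\partial w=Fw-\tau^{|w|}wF$. Then
$\partial(ww')=(\partial w)w'+\tau^{|w|}w\,\partial w'$, as in (\ref{F}). For example,
\begin{equation}\label{S1}
[\partial S_\xi]=\sin(v-\xi-\theta)-\tau\sin(v-\xi+\theta)
=-t\sin2\theta\;e^{i(v-\xi)}.
\end{equation}
Define a linear map from $W^{\otimes K}$ to combinations of words by
$$\Omega_{\xi_1,\dots,\xi_K}(e_{r_1}\otimes\dots\otimes e_{r_K})
=(\partial^{r_1}S_{\xi_1})\cdots(\partial^{r_K}S_{\xi_K}).$$

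\begin{lem}\label{exchange}\sl
For every weight vector $e\in W\otimes W$,
$$\big[\Omega_{\xi,\xi'}\big(R(\xi-\xi')e\big)\big]=a(\xi-\xi')\,\big[\Omega_{\xi',\xi}(e)\big].$$
\end{lem}

\begin{proof}
Write $S=S_\xi$ and $S'=S_{\xi'}$. We first show that $[\partial^3S]=0$, which is a
form of the Serre relation of type $A_2^{(2)}$. We have
$$\partial^3S=F^3S-(Q-1)F^2SF+(Q-1)FSF^2-SF^3.$$
Place $v_1,v_2,v_3$ in this order, and expand the factors
$\sin(v_k-\xi\pm\theta)$ in exponentials. The coefficient of
$\prod_k\epsilon_ke^{i\epsilon_k(v_k-\xi)}/2i$, where $\epsilon_k=\pm1$, is
$$t^{-\epsilon_1-\epsilon_2-\epsilon_3}-t^{\epsilon_1+\epsilon_2+\epsilon_3}
+(Q-1)\,t^{\epsilon_3-\epsilon_1}(t^{\epsilon_2}-t^{-\epsilon_2}).$$
It vanishes when the three signs agree. With $z_k=e^{2iv_k}$, the terms with one
plus sign add up to a symmetric function times $t^{-3}z_1-dz_2+t^3z_3$. For real
$v_k,\xi$ the terms with one minus sign give the complex conjugate. It therefore
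suffices to show that the antisymmetrization of
$$(t^{-3}z_1-dz_2+t^3z_3)\prod_{k<l}(tz_k^2+\gamma z_kz_l-t^{-1}z_l^2),
\qquad\gamma=t^3-t^{-3},$$
is zero. Only three sets of distinct exponents can occur. Multiplying out, their
coefficients in the antisymmetrization are $d$ times
$$\begin{array}{ll}
(5,2,0):&t^{-1}-d+t,\\[2pt]
(4,3,0):&t^{-3}-(t^3+t^{-3})+t^3+\gamma\big(t^{-2}+(t^2-t^{-2})-t^2\big),\\[2pt]
(4,2,1):&t^5-d+t^{-5}-\gamma(t^2-t^{-2}).
\end{array}$$
All three vanish.

It follows that $[\Omega(Fe)]=[\partial\,\Omega(e)]$. As $R$ commutes with $F$, it is
enough to prove the lemma for $e=h_2,h_1,h_0$. This gives it for generic $\theta$,
and then for all $\theta$ by continuity. The case of $h_2$ is immediate. Put
$\delta=\xi'-\xi$. By (\ref{R}), we must show that $[\Omega_{\xi,\xi'}(h_1)]$ and
$[\Omega_{\xi,\xi'}(h_0)]$ are, respectively, $\sin(\delta+2\theta)$ and
$\cos(\delta+3\theta)$ times functions symmetric in $\xi,\xi'$. We have
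\begin{align*}
\tau^{-1}\Omega(h_1)&=FSS'-(Q-2)SFS'+SS'F,\\
\tau^{-1}\Omega(h_0)&=F^2SS'+FSS'F+SS'F^2\\
&\qquad-(Q-1)(FSFS'-SF^2S'+SFS'F).
\end{align*}
Let $\alpha_k=2v_k-\xi-\xi'$. According as $v_k$ stands before, between or after
$S$ and $S'$, twice the product of its two sine factors is
\begin{gather*}
X_k=\cos\delta-\cos(\alpha_k-2\theta),\qquad Y_k=\cos(\delta+2\theta)-\cos\alpha_k,\\
Z_k=\cos\delta-\cos(\alpha_k+2\theta).
\end{gather*}
The identity $X_1-(Q-2)Y_1+Z_1=2\sin2\theta\,\sin(\delta+2\theta)$ settles the case
of $h_1$. For $h_0$, put $v=v_1-v_2$. Expanding in powers of $e^{i\delta}$ gives
\begin{align*}
&X_1X_2+X_1Z_2+Z_1Z_2-(Q-1)(X_1Y_2-Y_1Y_2+Y_1Z_2)\\
&\qquad=\cos(\delta+3\theta)\,G-4\cos\theta\,\sin2\theta\,\sin v\,f(-v),
\end{align*}
where
\begin{align*}
G={}&2\cos\theta\,\big(\cos(\alpha_1-2\theta)-\cos\alpha_1+\cos(\alpha_2+2\theta)-\cos\alpha_2\big)\\
&-4\sin\theta\,\sin2\theta\,\cos\delta
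\end{align*}
is symmetric in $\xi,\xi'$. To obtain $4\tau^{-1}[\Omega(h_0)]$ one multiplies by
$f(v)$ and symmetrizes in $v_1,v_2$. The last term drops out, since
$\sin v\,f(v)f(-v)$ is odd.
\end{proof}

\subsection{The eigenvector}
Return to the values $\xi=(\xi_1,\dots,\xi_K)$ and $v_k$ in (\ref{Bethe}). For a
word $w$ in $S_{\xi_1},\dots,S_{\xi_K}$ and $m$ letters $F$, set
\begin{align*}
\{w\}=\sum_{\epsilon\in\{\pm1\}^m}&\ \prod_k\epsilon_k\,
\prod_{k,j}\sin(\epsilon_kv_k+\xi_j+\theta)\,
\prod_{k<l}f(-\epsilon_kv_k-\epsilon_lv_l)\\
&\qquad\times[w](\epsilon_1v_1,\dots,\epsilon_mv_m).
\end{align*}
All terms are finite because the $x_k$ are positive and distinct. Define a linear
functional on $W^{\otimes K}$ by $\Psi_\xi(e)=\{\Omega_\xi(e)\}$ in weight $s$, and
by zero in the other weights.

\begin{lem}\label{vector}\sl
(1) $\Psi_\xi R_j(\xi_j-\xi_{j+1})=a(\xi_j-\xi_{j+1})\,\Psi_{\xi'}$, where $\xi'$ is
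$\xi$ with $\xi_j,\xi_{j+1}$ interchanged.

(2) $\Psi_\xi$ is unchanged when $\xi_1$ is replaced by $-\xi_1$.

(3) $\Psi_\xi/\cQ(\theta+\xi_K)$ is unchanged when $\xi_K$ is replaced by $-\xi_K$.

(4) $\Psi_\xi\ne0$ on a dense open subset of $\mathcal P$.
\end{lem}

\begin{proof}
Part (1) follows from lemma \ref{exchange}.

Suppose that $w$ begins with $F$, and consider the terms of $\{w\}$ in which this
letter carries $v=\epsilon_kv_k$. Apart from $\epsilon_k$, the factors depending on
$v$ are $\sin(v-\xi_j-\theta)\sin(v+\xi_j+\theta)$ and $f(v-v')f(-v-v')$, where
$v'=\epsilon_lv_l$. They are even in $v$. So the two values of $\epsilon_k$ cancel,
and $\{w\}=0$. If $w$ begins with $S_{\xi_1}$, then $\xi_1$ enters only through
$\prod_{k,\pm}\sin(\epsilon_kv_k\pm\xi_1+\theta)$. This proves (2).

If $w$ ends with $F$, the corresponding factors are
$$\prod_{j,\pm}\sin(v\pm\xi_j+\theta)\prod_{l\ne k,\,\pm}f(-v\pm v_l).$$
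By (\ref{Bethe}) this product takes the same value at $v=v_k$ and $v=-v_k$, so
again $\{w\}=0$. If $w$ ends with $S_{\xi_K}$, then $\xi_K$ enters only through the
overall factor $\cQ(\theta+\xi_K)$, which is non-zero. This proves (3).

The number $\Psi_\xi(e_0^{\otimes s}\otimes e_1^{\otimes m})$ is real analytic on
$\mathcal P$, so for (4) it suffices to find one point where it is not zero. Take
$\pi/(2s+2)<\theta<\pi/(2s)$ and $\eta_j=jL$, with $L\to\infty$. Write
$x_k=\eta_{k+s}+y_k$. On compact sets of $y$, the equations (\ref{logBethe})
converge together with their derivatives to
$$p(y_k)=2\pi-(4s+2)\theta.$$
The right side lies in $(-2\theta,2\theta)$, so the limiting system has a
non-degenerate solution. By the implicit function theorem and uniqueness, the
$y_k$ remain bounded.

Expand $\Psi_\xi(e_0^{\otimes s}\otimes e_1^{\otimes m})$ using (\ref{S1}). Its terms
are indexed by the signs $\epsilon_k$ and a bijection $k\mapsto j(k)$ onto
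$\{s+1,\dots,K\}$, which places $\epsilon_kv_k$ in the factor
$\partial S_{\xi_{j(k)}}$. The modulus of each sine factor, and of each factor $f$,
depends only on the absolute value of the imaginary part of its argument. Hence a
term has modulus
$$C\prod_k\frac{e^{\zeta_k}}{|\cos(\theta+i\zeta_k)|},\qquad
\zeta_k=\epsilon_kx_k-\eta_{j(k)},$$
where $C=C(L)>0$ is the same for all terms. Each factor of this product is
bounded, and it tends to zero unless $\epsilon_k=1$ and $j(k)\le k+s$. Exactly one
term satisfies these conditions for all $k$, namely the one with $j(k)=k+s$. For it
$\zeta_k=y_k$, so the product stays away from zero. The sum is therefore non-zero
for large $L$.
\end{proof}

\subsection{The eigenvalue}
Add a strand labeled $0$ on the left, and let $\tr_0$ denote closing it up.
Sklyanin's double-row transfer matrix \cite{Sk} is
$$D(u;\xi)=\tr_0\big(R_0(u-\xi_1)\cdots R_{K-1}(u-\xi_K)\,
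R_{K-1}(u+\xi_K)\cdots R_0(u+\xi_1)\big).$$
At $u=2\theta$, $\xi=0$ each factor is a multiple of $I$. The two middle factors
form a digon, and removing it leaves the two honeycomb rows in (\ref{M}). Thus
\begin{equation}\label{DM}
D(2\theta;0)=(Q-2)\,b(2\theta)^{2K}M.
\end{equation}
Define
\begin{equation}\label{Lambda}
\Lambda(u)=\Lambda_1(u)+\Lambda_0(u)+\Lambda_1(\lambda-u),
\end{equation}
where
\begin{align*}
\Lambda_1(u)&=\frac{\sin(6\theta-2u)\cos(\theta-2u)}{a(2u)}\;
\frac{\cQ(u+\theta)}{\cQ(u-\theta)}\prod_{j,\pm}a(u\pm\xi_j),\\
\Lambda_0(u)&=\frac{\sin2u\,\sin(2u-6\theta)}{\sin(2u-2\theta)\sin(2u-4\theta)}\;
\frac{\cQ(u-3\theta)\,\cQ(u+\frac\pi2)}{\cQ(u-\theta)\,\cQ(u-2\theta+\frac\pi2)}
\prod_{j,\pm}b(u\pm\xi_j).
\end{align*}
One checks that $\Lambda_0(\lambda-u)=\Lambda_0(u)$, and that
$\Lambda_1(u)=\Lambda_0(u)\,A(u-\theta)$ with
$$A(v)=\frac1{\sigma(2v)}\prod_{j,\pm}\frac{\sin(v\pm\xi_j-\theta)}{\sin(v\pm\xi_j+\theta)}
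\prod_{l,\pm}\sigma(v\pm v_l).$$

\begin{lem}\label{eigen}\sl
At every point of $\mathcal P$ the function $\Lambda$ is entire, and $\Lambda(u)$ is
an eigenvalue of $D(u;\xi)$.
\end{lem}

\begin{proof}
We show that $\Lambda$ and $D$ are polynomials of degree at most $2K$ in
$\cos(2u-\lambda)$, and then compare them at $2K+1$ points.

Modulo $\pi$, the possible poles of $\Lambda$ are simple and fall into three
groups: the points $\theta+v$ with $v\in\{0,\pi/2,\pm v_k\}$, their images under
$u\mapsto\lambda-u$, and the two fixed points of this reflection. The groups have
different real parts modulo $\pi/2$. Since $\Lambda(\lambda-u)=\Lambda(u)$, there is
no simple pole at a fixed point. At the listed values of $v$ the function $A$ is
holomorphic and equal to $-1$. This follows from $\sigma(0)=-1$,
$\sigma(v)\sigma(-v)=1$ and (\ref{Bethe}). So
$\Lambda_0+\Lambda_1=\Lambda_0\,(1+A(u-\theta))$ is regular at the first group, and by
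symmetry $\Lambda$ is regular at the second. Thus $\Lambda$ is entire, has period
$\pi$, and is $O(e^{4K|\im u|})$. Being symmetric, it is a polynomial of the
required form.

The operator $D(u;\xi)$ is a Laurent polynomial of degree at most $2K$ in
$e^{2iu}$. Its picture consists of two horizontal rows, which cross $K$ vertical
strands and are joined to each other at both ends. Rotating the vertices of one
row by a quarter turn, we may read both rows in the same direction. Their
parameters are then $u-\xi_j$ and $\lambda-u-\xi_j$. Insert $R(\lambda-2u)$ between the
two rows at one end, and move it to the other end using (\ref{YB}). This
interchanges $u$ and $\lambda-u$. At either end the inserted element acts on a cup
by its eigenvalue on $P_0$. Hence $D(\lambda-u;\xi)=D(u;\xi)$, and $D$ has the
required form as well.

Assume for now that $\theta\ne\pi/6$ and that the $|\eta_j|$ are distinct and
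non-zero. Then $\cos(2u-\lambda)$ takes distinct values at the $2K+1$ points
$u=0,\pm\xi_j$, and no denominator in (\ref{Lambda}) vanishes there. We claim that
\begin{equation}\label{PsiD}
\Psi_\xi\,D(u;\xi)=\Lambda(u)\,\Psi_\xi
\end{equation}
at these points. At each of them $\Lambda=\Lambda_1$. At $u=0$, by (\ref{special}),
both $D$ and $\Lambda_1$ equal $(Q-1)\prod_{j,\pm}a(\pm\xi_j)$. At $u=\pm\xi_1$, one of
the two factors $R_0$ is a scalar, and (\ref{curl}) gives
\begin{align*}
D(u;\xi)={}&a(0)\sin(6\theta-2u)\cos(\theta-2u)\\
&\times R_1(u-\xi_2)\cdots R_{K-1}(u-\xi_K)\,R_{K-1}(u+\xi_K)\cdots R_1(u+\xi_2).
\end{align*}
Now apply lemma \ref{vector}. By (2), $\Psi_\xi=\Psi_{u,\xi_2,\dots,\xi_K}$. By (1),
the first $K-1$ factors move $u$ to the last position. By (3), it may be changed
there to $-u$ at the cost of the factor $\cQ(u+\theta)/\cQ(u-\theta)$. The remaining
$K-1$ factors move $-u$ to the first position, and (2) returns us to $\Psi_\xi$. The
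scalars collected on the way multiply to $\Lambda_1(u)$.

With $\xi'$ as in lemma \ref{vector}(1), two applications of (\ref{YB}) give
$$D(u;\xi)\,R_j(\xi_j-\xi_{j+1})=R_j(\xi_j-\xi_{j+1})\,D(u;\xi').$$
This $R_j$ is invertible, and $\Lambda$ is symmetric in $\xi$. So the validity of
(\ref{PsiD}) at a given $u$ does not depend on the order of the $\xi_j$. This
proves the claim at all $u=\pm\xi_j$.

Therefore (\ref{PsiD}) holds for all $u$. By lemma \ref{vector}(4),
$\det(D(u;\xi)-\Lambda(u))=0$ on a dense subset of $\mathcal P$. Cauchy's formula on
a small circle around $u$ shows that $\Lambda(u)$ is continuous on $\mathcal P$, so
the determinant vanishes everywhere.
\end{proof}

\begin{proof}[Proof of theorem \ref{lower}]
Take $s=\lfloor\pi/2\theta\rfloor$, $K>s$ and $\eta=0$. Then $\Lambda_1(2\theta)=0$,
and the other two terms of $\Lambda(2\theta+\varepsilon)$ add up to
$\Lambda_0(2\theta+\varepsilon)\big(1+A(\frac\pi2-\varepsilon)\big)$. We have
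$$A(\tfrac\pi2+ix)=-e^{i(Y(x)-\kappa(2x))},\qquad
Y(x)=2Kp(x)+\sum_{k,\pm}\kappa(x\pm x_k).$$
So as $\varepsilon\to0$,
\begin{align*}
1+A(\tfrac\pi2-\varepsilon)&=\varepsilon\,\big(Y'(0)-2\kappa'(0)\big)+O(\varepsilon^2),\\
\Lambda_0(2\theta+\varepsilon)&=-\frac{\sin4\theta}{2\varepsilon}\;b(2\theta)^{2K}\,
\frac{\cQ(2\theta+\frac\pi2)}{\cQ(\frac\pi2)}+O(1).
\end{align*}
By (\ref{DM}) and lemma \ref{eigen}, $M$ has the eigenvalue
\begin{equation}\label{mu}
\mu_K=-\sin2\theta\,\Big(Kp'(0)-\kappa'(0)+\sum_k\kappa'(x_k)\Big)
\prod_k\Big(1+\frac{\sin^22\theta}{\sinh^2x_k}\Big).
\end{equation}
The first bracket tends to infinity with $K$. It remains to estimate the product.

Let $\nu(x)=\frac12\sum_{k,\pm}\sgn(x\pm x_k)$, so that $Y=2Kp+\kappa'*\nu$. The
function $Y$ is odd and increasing. By (\ref{logBethe}),
$$Y(x_k)=2\pi k+\kappa(2x_k)\in(2\pi k,\,2\pi k+\pi),$$
and $Y(\infty)=2\pi m+4s\theta\le2\pi m+2\pi$. Hence
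\begin{equation}\label{count}
|2\pi\nu-2Kp-\kappa'*\nu|\le3\pi.
\end{equation}
The positive kernel $\kappa'/2\pi$ has mass $1-2\theta/\pi<1$. So the equation
$2\pi\rho=p'+\kappa'*\rho$ has a positive, even, integrable solution, given by a
Neumann series. The Fourier transform of $p_\alpha'$ is
$2\pi\sinh\alpha\omega/\sinh(\pi\omega/2)$, whence
$$\hat\rho(\omega)=\frac{\sinh\theta\omega}
{\sinh\frac\pi2\omega-\sinh\theta\omega-\sinh(\frac\pi2-2\theta)\omega}
=\frac1{2\cosh\psi\omega-1}.$$
The function $\nu_\infty(x)=\int_0^x\rho$ satisfies
$2\pi\nu_\infty=p+\kappa'*\nu_\infty$. Comparing with (\ref{count}) and using the mass
of the kernel again, we get $\sup|\nu-2K\nu_\infty|\le3\pi/4\theta$.

The function $\ell(x)=\log(1+\sin^22\theta/\sinh^2x)$ decreases to zero on
$(0,\infty)$, and $\sum_k\ell(x_k)=\int_0^\infty\nu\cdot(-\ell')$. By Fatou's lemma,
$$\liminf_{K\to\infty}\frac1{2K}\sum_k\ell(x_k)\ge\int_0^\infty\rho\,\ell
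=\int_{\mathbb R}\rho(x)\log\left|\frac{\sin(2\theta+ix)}{\sin ix}\right|dx.$$
By (\ref{Fourier}) and Parseval's identity, this equals $\log g_3(Q)$.
\end{proof}

\section{Chromatic zeros and Beraha numbers}\label{sec:zeros}

We now combine theorems \ref{upper} and \ref{lower}. When $g_3>g_2$ they show that
the eigenvalue $\mu_K$ makes no contribution to the chromatic polynomial at
$B_n$. We will see that it does contribute to one of the derivatives.

\subsection{Comparison of the two growth rates}

\begin{lem}\label{compare}\sl
$g_3(B_n)>g_2(B_n)$ for $6\le n\le14$.
\end{lem}

\begin{proof}
Put $\beta=\psi/\theta=(n-2)/2$. Rescaling the variable in (\ref{g2}) and
(\ref{g3}) gives
\begin{align*}
\log g_2&=\int_0^\infty\frac{\sinh\beta z-\sinh2z}{\sinh(\beta+1)z}\cdot
\frac{2\sinh z\;dz}{z\,(2\cosh2z+1)},\\
\log g_3&=\int_0^\infty\frac2{\coth(z/\beta)+\coth z}\cdot\frac{dz}{z\,(2\cosh z-1)}.
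\end{align*}
The first integrand increases with $\beta$ and the second decreases. So it
suffices to treat $n=14$, where $\beta=6$. Subtracting (\ref{g2}) from (\ref{g3}),
with $z=\theta\omega$, the factor $\sinh7z$ cancels:
$$\log\frac{g_3}{g_2}=\int_0^\infty
\frac{4\sinh z\,(2\cosh z-\cosh5z)}{(2\cosh6z-1)(2\cosh2z+1)}\,\frac{dz}z.$$
In terms of $y=e^{-2z}$ the first fraction is
$$\frac{-y+y^2+2y^3-2y^5-y^6+y^7}{(1+y+y^2)(1-y^3+y^6)}=\sum_{k\ge0}c_ky^k.$$
The sequence $c_k$ has period $18$, satisfies $c_{18-k}=c_k$, and begins
$$c_0,\dots,c_9=0,\ -1,\ 2,\ 1,\ -4,\ 2,\ 3,\ -4,\ -1,\ 4.$$
Its mean is zero. The Dirichlet series with coefficients $c_k$ thus vanishes at the
origin, and the integral is its derivative there. Lerch's formula and the
reflection formula for $\Gamma$ give
\begin{align*}
\frac{g_3}{g_2}=\prod_{k=1}^{17}\Gamma\Big(\frac k{18}\Big)^{c_k}
&=\frac{\sin10^\circ\,\sin^440^\circ\,\sin^470^\circ\,\sin80^\circ}
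{\sin^220^\circ\,\sin30^\circ\,\sin^250^\circ\,\sin^360^\circ}\\
&=\frac1{12}\Big(\frac{\tan40^\circ}{\tan20^\circ}\Big)^3,
\end{align*}
where we used $\sin20^\circ\sin40^\circ\sin80^\circ=\sqrt3/8$. This is
(\ref{ratio}). Finally, $1+\sec40^\circ>2.3$ and $2.3^3>12$.
\end{proof}

\subsection{The zeros}

\begin{theorem}\label{main}\sl
There is $K_0$ such that for every $K\ge K_0$ there are $c>0$ and $N_0$ with the
following property. For all $N\ge N_0$ and all $5\le n\le14$, the polynomial
$\chi_{T_{K,N}}$ has a complex zero within distance $e^{-cN}$ of $B_n$.
\end{theorem}

To reach all large $N$, rather than infinitely many, we use the growth theorem for
linear recurrences of Evertse and van der Poorten-Schlickewei (see \cite{E} and
the appendix of \cite{FH}). It states the following. Let $\alpha_1,\dots,\alpha_h$
be non-zero algebraic numbers, no ratio of two of which is a root of unity, and let
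$q_1,\dots,q_h$ be non-zero polynomials with algebraic coefficients. Then
\begin{equation}\label{growth}
\lim_{N\to\infty}\Big|\sum_kq_k(N)\,\alpha_k^N\Big|^{1/N}=\max_k|\alpha_k|.
\end{equation}

\begin{proof}[Proof of theorem \ref{main}]
It is enough to treat each $B=B_n$ separately. Write
$C_N(Q)=Q^{-1}\chi_{T_{K,N}}(Q)$. This is a monic polynomial of degree $V+1$ with
integer coefficients. Let $\mu$ be the eigenvalue $\mu_K$ at $Q=B$. For all large
$K$,
\begin{equation}\label{gap}
\limsup_{N\to\infty}|C_N(B)|^{1/N}<|\mu|.
\end{equation}
Indeed, for $n\ge6$ the left side is at most $(B-1)^{2/3}g_2(B)^{2K-1}$ by theorem
\ref{upper}, and we apply theorem \ref{lower} and lemma \ref{compare}. For $n=5$ it
is less than $1$ by (\ref{Tutte}), while $g_3>1$. Fix such a $K$.

Call $Q$ {\em generic} if it is transcendental and no ratio of two distinct
non-zero eigenvalues of $M$ is a root of unity. All but countably many $Q$ are
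generic. To see this, let $\Delta(x)\in\mathbb C(t)[x]$ be the characteristic
polynomial of $M$ with all factors $x$ removed. For real $t>0$, formula (\ref{M})
and section \ref{sec:rep} show that $M$ is positive semidefinite. So for all but
finitely many such $t$ the roots of $\Delta$ are positive. Hence for each root of
unity $\zeta\ne1$, the resultant of $\Delta(x)$ and $\Delta(\zeta x)$ is a non-zero
rational function of $t$, and it has finitely many zeros.

Choose $L\ge1$ such that $\zeta^L=1$ for every root of unity $\zeta$ which is a ratio
of two eigenvalues of $M$ at $Q=B$. It suffices to prove the theorem for $N$ in a
fixed residue class modulo $L$. By (\ref{chitrace}),
\begin{equation}\label{contour}
C_N(Q)=\frac1{2\pi i}\oint x^N\tr\big(\tau^{-\wt}(x-M)^{-1}\big)\,dx.
\end{equation}
For $Q$ near $B$ the contour may be taken to be a union of small circles around
the eigenvalues at $B$. Let $\widetilde C_N(Q)$ be the contribution of the circles
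around those eigenvalues whose $L$th power is $\mu^L$. It is holomorphic near $B$.

At a generic $Q$ near $B$, $\widetilde C_N(Q)$ is a non-empty linear combination of
$N$th powers of non-zero numbers whose $L$th powers are distinct. Its coefficients
are non-empty sums of powers of $\tau$, and so are non-zero. Consequently
$\widetilde C_{N_1}(Q)\ne0$ for some $N_1$ in our residue class. It follows that
$\widetilde C_{N_1}^{(r)}(B)\ne0$ for some $r\ge0$.

Differentiate (\ref{contour}) $r$ times at $B$ and take residues. For large
$N=N_1+LN'$ this gives
$$C_N^{(r)}(B)=\sum_kq_k(N')\,\alpha_k^{N'},$$
where the $\alpha_k$ are the distinct $L$th powers of the non-zero eigenvalues at
$B$, and the $q_k$ are polynomials. All these numbers and coefficients are
algebraic, since $t=e^{i\pi/n}$ is. By the choice of $L$, no ratio of two of the
$\alpha_k$ is a root of unity. The term with $\alpha_k=\mu^L$ equals
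$\widetilde C_N^{(r)}(B)$ for all $N'\ge0$, so its polynomial is not zero. By
(\ref{growth}), along our residue class
\begin{equation}\label{derivative}
\liminf_{N\to\infty}|C_N^{(r)}(B)|^{1/N}\ge|\mu|.
\end{equation}
In view of (\ref{gap}), $r\ge1$.

Let $\delta_N$ be the distance from $B$ to the nearest zero of $C_N$.
Differentiating the factorization of $C_N$ into linear factors gives
$$\delta_N^{\,r}\,|C_N^{(r)}(B)|\le(V+1)^r\,|C_N(B)|.$$
By (\ref{gap}) and (\ref{derivative}), $\delta_N$ tends to zero exponentially fast.
\end{proof}

{\bf Remarks.} 1. The zeros in theorem \ref{main} are different from $B_n$, so
these numbers are accumulation points in the strict sense. For $n\ne6,10$, $B_n$ is
not a chromatic zero of any graph \cite{SS}. The value $B_6=3$ is not a zero since
all degrees in $T_{K,N}$ are even. At $B_{10}=\phi+2$ the polynomial is positive, by
Tutte's golden identity (see \cite{FK}).

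2. According to Baxter's numerical evaluation \cite{B2}, $g_2$ overtakes $g_3$ at
$Q\approx3.81967$. This lies between $B_{14}\approx3.80194$ and
$B_{15}\approx3.82709$, so the argument stops exactly where his list does.

\end{document}
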